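\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[Euler-Poincar\'e reduction with free variations]
{Covariant Euler-Poincar\'e Reduction with Free Variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an invariant Lagrangian on a principal $G$-bundle over a manifold of dimension $n\ge2$. We show that, locally, adding a multiple of the $L^p$ norm of the curvature to the reduced action removes the restriction on the variations in Euler-Poincar\'e reduction and turns the zero curvature equation into a boundary condition. We find all groups and exponents for which one fixed multiple preserves the minimizers of every normalized Lagrangian of a given growth.
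\end{abstract}

\maketitle

\section{Introduction}

For an invariant Lagrangian on a Lie group, Hamilton's principle descends to the Lie algebra only if the variations are restricted, and the restricted principle gives the Euler-Poincar\'e equations. Castrill\'on L\'opez, Ratiu and Shkoller \cite{CRS} obtained the covariant version on a principal bundle $\pi:P\to M^n$ with matrix structure group $G$. There the reduced field is a connection $\sigma$, and two side conditions appear. The variations must be infinitesimal gauge transformations, and the vanishing of the curvature $F_\sigma$ must be added to the reduced equations. The theory has been extended to all Lie groups \cite{CGR}, to other symmetries \cite{CR,EGHR,BCA} and to higher order \cite{CA}, still with restricted variations. The known unrestricted principles use additional fields: a Lagrange multiplier for the curvature \cite{CGRo}, which is the approach closest to ours, or Clebsch variables \cite{GB}.

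In this note we show that no additional field is needed when $n\ge2$. Over a convex coordinate domain $U$, we add the term $K\|F_\sigma\|_{L^p(U)}$ to the reduced action. Take $p=2$ and $K$ above an explicit threshold. Then, for any Lie group and any invariant Lagrangian, a connection whose curvature vanishes on $\partial U$ is stationary under \emph{arbitrary} compactly supported variations if and only if it comes from a solution of the Euler-Lagrange equations (Theorem \ref{thm1}). Flatness in the interior is now a conclusion.

This threshold depends on the size of the field, and one would like a single $K$ that serves for all fields and Lagrangians. For minimizers we settle this question completely (Theorem \ref{thm2}). Consider Lagrangians of growth $r<\infty$, with the action normalized to be $1$-Lipschitz on $L^r$. Such a $K$ exists if and only if $\g$ is a compact Lie algebra and $1/r\ge1/p-1/n$, with one exception: at $(p,r)=(n/2,n)$ one also needs $n\ge3$ and $\pi_{n-1}(G)=0$.

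That a Lipschitz functional can be penalized exactly by the distance to the constraint set is a classical idea \cite[\S2.4]{Cl}. The work lies in bounding this distance by the curvature,
\begin{equation}\label{key}
\inf_g\|\sigma-dg\,g^{-1}\|_{L^r}\le \kappa\|F_\sigma\|_{L^p},
\end{equation}
over the whole range and for curvature of any size. For small curvature and $n/2\le p<n$, an estimate of this kind is due to Uhlenbeck \cite{U}. Petrache and Rivi\`ere \cite{PR} recall the case $p=r=2$, and for $SU(2)$ and $n=4$ they prove a nonlinear weak $L^4$ bound and point out the topological obstruction to a strong one. The abelian case with $p=1$ is an inequality of Bourgain and Brezis \cite{BB}. Our proof uses generic grids and homogeneous extensions, as in the theory of Sobolev maps \cite{B}, together with the Lipschitz homotopies of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}.

\section{Preliminaries and notations}

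We assume that $n\ge2$ and that $G$ is connected and of positive dimension. We work in a chart of $M$ containing the closure of a bounded convex open set $U\subset\R^n$, and absorb the volume form into the Lagrangian. The letter $C$ denotes constants that depend only on $G$ (with a fixed inner product on $\g$), the domain and the exponents.

\subsection{Connections and reduced sections}

Let $q:J^1P\to J^1P/G\simeq\mathcal C(P)$ be the projection onto the bundle of connections. A smooth invariant Lagrangian has the form $L=l\circ q$. We trivialize $P$ near $\bar U$ by a smooth section $s_0$ and use matrix notation for translations in $G$. A section $s$ is then a map $g$ into $G$, a connection is a $\g$-valued $1$-form $\sigma$, and $q(j^1s)=dg\,g^{-1}$. The curvature $F=F_\sigma$ and the covariant derivative are
$$F_{ij}=\partial_i\sigma_j-\partial_j\sigma_i-[\sigma_i,\sigma_j],\qquad \nabla_i=\partial_i-[\sigma_i,\cdot\,],$$
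and $d_\sigma$ is the associated exterior derivative. With $\mathcal X=\delta l/\delta\sigma$ the fiber derivative of $l$, the Euler-Poincar\'e equations $\mathrm{div}\,\mathcal X=-\mathrm{ad}^*_\sigma\mathcal X$ say that
\begin{equation}\label{EP}
\int_U\mathcal X\cdot d_\sigma\eta\,dx=0\qquad\forall\eta\in C_c^\infty(U,\g).
\end{equation}
A map $h$ into $G$ acts by $h\cdot\sigma=\Ad_h\sigma+dh\,h^{-1}$, and $F_{h\cdot\sigma}=\Ad_hF_\sigma$. We put
$$D_\sigma g=dg\,g^{-1}-\sigma.$$

\begin{defn}
We denote by $\mathcal A$ the space of smooth connections with compact support in $U$. A map $g$ into $G$ is of class $W^{1,r}$ if it is measurable, absolutely continuous on almost every line parallel to an axis, and $dg\,g^{-1}\in L^r$. The set of such maps on $\R^n$ that equal $e$ outside $U$ is $\mathcal G^r$.
\end{defn}

Thus $\mathcal G^r$ is the set of Sobolev sections with boundary values $s_0$.

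The Lie algebra $\g$ is \emph{compact} if it has an $\Ad$-invariant inner product. In that case we use such a product and the corresponding bi-invariant metric on $G$. Then $\mathcal G^r$ is a group, and
\begin{equation}\label{rules}
|D_\sigma(gu)-D_\sigma g|=|du|,\qquad |D_{h\cdot\sigma}(hg)|=|D_\sigma g|.
\end{equation}
We need two standard facts for compact $\g$. First, on a cube of side $a$, a \emph{radial gauge} $g$, obtained by parallel transport along rays from the center, satisfies $|D_\sigma g|\le Ca\sup|F|$. Indeed, in that gauge $\sigma_j(x)=\int_0^1\sum_itx_iF_{ij}(tx)\,dt$. Second, the holonomy around a square $T$ is at distance at most $\int_T|F|$ from $e$ (see \cite[Theorem 1.1]{CVS}).

\subsection{Gluing on cubical grids}

In this subsection $\g$ is compact and $G$ is simply connected, so $G$ is the product of a vector group and a compact group. Let $I=[0,1]$. A continuous map $u:\partial I^k\to G$ has a class $\langle u\rangle\in\pi_{k-1}(G)$, and $\langle uu'\rangle=\langle u\rangle+\langle u'\rangle$.

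\begin{lemma}\label{lip}
Let $2\le k\le n$.
\begin{enumerate}
\item[i)] A nullhomotopic $\lambda$-Lipschitz map $\partial I^k\to G$ has a $C\lambda$-Lipschitz extension to $I^k$.
\item[ii)] Given finitely many $\lambda_i$-Lipschitz maps $u_i:\partial I^k\to G$, the class $\sum\langle u_i\rangle$ has a $C\Lambda$-Lipschitz representative, where $\Lambda^{k-1}=\sum\lambda_i^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem B]{CDMW}, two homotopic $\lambda$-Lipschitz maps from a fixed finite complex to a compact simply connected Lie group are joined by a $C(\lambda+1)$-Lipschitz homotopy. This gives i) for the compact factor unless $\lambda$ is small. For small $\lambda$, and for the vector factor, we take the cone in exponential coordinates centered at a value of the map.

For ii), discard the constant maps and represent each remaining $\langle u_i\rangle$ by a $C\lambda_i$-Lipschitz map $(I^{k-1},\partial I^{k-1})\to(G,e)$. Shrink its domain to a dyadic cube with side in $(\lambda_i/2\Lambda,\lambda_i/\Lambda]$. These cubes have total volume at most $1$, so they can be packed, largest first, into one facet of $I^k$. Extend by $e$.
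\end{proof}

Fix $v\in\R^n$ and integers $N\ge1$ and $2\le m\le n$. For $0\le j\le N$, divide $Q_0=v+I^n$ into cubes of side $3^{-j}$. Their closed faces of all dimensions are the \emph{cells of generation $j$}. If $T$ is a $k$-cell of generation $j<N$, then $T^+$ is the complex of cells of generation $j+1$ in $T$. Its $3^k$ cells of dimension $k$ are the \emph{children} of $T$.

If $m<n$, let $\rho_j(x)$ be the $(m+1)$-st smallest of the $n$ numbers
$$\mathrm{dist}\big(x_i-v_i,\,3^{-j}(\mathbb Z+\tfrac12)\big).$$
If $m=n$, let $\rho_j=3^{-j}/2$. Then $\rho_{j+1}\le\rho_j$, and $\Sigma_j=\{\rho_j=0\}$ is empty or has codimension $m+1\ge3$. A cell of generation $j$ and dimension at most $m$ misses $\Sigma_N$, and $\rho_j=3^{-j}/2$ on it.

\begin{defn}
Let $Y$ be a complex of cells of generation $j$. A \emph{frame} on $Y$ is a locally Lipschitz map $u:Y\setminus\Sigma_N\to G$. If $u$ has a locally Lipschitz extension to $Y\setminus\Sigma_j$, we put
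$$[u]=\sup\rho_j|du|,$$
where $|du|$ is the local Lipschitz constant along each cell. Otherwise $[u]=\infty$.

An \emph{atlas} on $Y$ consists of a frame $s_R$ on each cell $R$. It has \emph{size} $\lambda$ if $[s_R^{-1}s_S]\le\lambda$ on $R$ whenever $R\subset S$. A frame $f$ on a subcomplex has \emph{size} $\lambda$ if $[s_R^{-1}f]\le\lambda$ on each of its cells $R$.
\end{defn}

We have $[uu']\le[u]+[u']$ and $[u^{-1}]=[u]$. Moreover, $[u]$ does not increase under restriction or subdivision.

\begin{lemma}\label{glue}
Let $T$ be a cell of dimension $k\ge2$ and generation less than $N$.
\begin{enumerate}
\item[i)] If $k\ge3$ and $\partial T$ has an atlas of size $\lambda$, then $\partial T$ has a frame of size $C\lambda$.
\item[ii)] If $k\ge3$ and the $(k-1)$-skeleton of $T^+$ has an atlas of size $\lambda$, then a frame of size $\lambda$ on $\partial T^+$ extends to this skeleton with size $C\lambda$.
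\item[iii)] If $T^+$ has an atlas of size $\lambda$, then a frame of size $\lambda$ on $\partial T^+$, assumed nullhomotopic when $k\le m$, extends to $T^+$ with size $C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a cell of generation $j$ with $\dim S\ge2$, and let $[u]\le\lambda$ on $\partial S$. We can \emph{fill in} $u$, that is, extend it to $S$ with $[u]\le C\lambda$, in two cases. If $\dim S\le m$ and $u$ is nullhomotopic, this is Lemma \ref{lip} i). If $\dim S>m$, we compose $u$ with the radial projection $x\mapsto y\in\partial S$ from the center $c$. When $x-c=\theta(y-c)$, this projection has local Lipschitz constant at most $C/\theta$, while $\rho_j(x)=\theta\rho_j(y)$.

Now let $R$ be a facet of a cell $S$, let $H$ be the union of the other facets, and let $f$ be a frame of size $\lambda$ on $H$. There are two ways to extend $f$ with size $C\lambda$.

(a) If $\dim S\ge3$ and the atlas is given on $\partial S$, then $f$ extends over $R$. Indeed, $[s_R^{-1}f]\le2\lambda$ on $\partial R$. When $\dim R\le m$ this map is nullhomotopic, since $f$ and $s_R$ are continuous on the discs $H$ and $R$. We fill it in and multiply by $s_R$.

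(b) If the atlas is also given on $S$, then $f$ extends over $S$. When $\dim S\le m$, compose $s_S^{-1}f$ with a fixed Lipschitz retraction $S\to H$. When $\dim S>m$, apply (a) and then fill in $s_S^{-1}f$.

The cube $I^k$ is built from $\{0\}\times I^{k-1}$ by adding the pairs $(R,S)=(\{1\}\times E,I\times E)$, where $E$ runs over the cells of $I^{k-1}$ in order of increasing dimension. By induction it is built from a vertex by adding such pairs. In the same way, starting from the boundary of $[0,3]^k$, we can add the cells of the layer $0\le x_1\le1$, then those of $1\le x_1\le2$, and then repeat with $x_2,\dots,x_k$ in what remains. This yields all of $T^+$ except the interior of one child $T^*$. In both cases the number of steps is bounded in terms of $n$.

For i) and ii) we use (b) when $\dim S<k$ and (a) when $\dim S=k$. For iii) we use (b) throughout and then fill in $s_{T^*}^{-1}f$. This is possible for $k\le m$ because $f|_{\partial T^*}$ is homotopic to $f|_{\partial T}$.
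\end{proof}

\section{Euler-Poincar\'e reduction with free variations}

\begin{defn}
Let $1\le p\le\infty$ and $1\le r<\infty$. The triple $(G,p,r)$ is \emph{admissible} if $\g$ is compact, $1/r\ge1/p-1/n$, and, in the case $(p,r)=(n/2,n)$, also $n\ge3$ and $\pi_{n-1}(G)=0$.
\end{defn}

\begin{prop}\label{prop1}
Let $(G,p,r)$ be admissible. There is a constant $\kappa$ such that for every $\sigma\in\mathcal A$ some $g\in\mathcal G^r$ satisfies
$$\|D_\sigma g\|_r\le\kappa\|F_\sigma\|_p.$$
Moreover, if $B$ is a closed coordinate cube and $\sigma$ is any smooth connection on the concentric cube $3B$, then $\|D_\sigma g\|_{L^r(B)}\le C\|F_\sigma\|_{L^p(3B)}$ for some $g$ of class $W^{1,r}$ on $B$.
\end{prop}

\begin{rem}
Gluing local gauges scale by scale would lose a constant factor at each scale. We avoid this by an induction on the dimension of the cells, which has only $n$ steps. The losses at different scales then add instead of multiplying.
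\end{rem}

\begin{proof}
We may replace $G$ by its universal cover. After a translation and a dilation, $B=[\frac12,1]^n$, and in the first statement $\bar U$ lies in the interior of $B$. Norms of $F$ are taken over $3B$. We assume $F\not\equiv0$, since otherwise a radial gauge suffices. For $v\in[0,\frac12]^n$ we have $B\subset Q_0\subset3B$. We shall find $v$, $N$, $m$ and a frame $g$ on $Q_0$ with
\begin{equation}\label{goal}
\|D_\sigma g\|_{L^r(Q_0)}\le C\|F\|_p,
\end{equation}
and with $g=e$ on $\partial Q_0$ when $\sigma\in\mathcal A$.

Almost every coordinate line misses $\Sigma_N$, so this gives the second statement. For the first, extend $g$ by $e$. Place the origin in $U$, let $|\cdot|_U$ be the Minkowski functional, and put $u(x)=g(x/|x|_U^2)$ in $U$ and $u=g$ outside. Then $u=e$ near the origin. Away from the origin the inversion is bi-Lipschitz, and it fixes $\partial U$. Since $\sigma=0$ outside $U$, we get $\|du\|_r\le C\|F\|_p$. By \eqref{rules}, the map $gu^{-1}\in\mathcal G^r$ is as required.

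\smallskip
\emph{Step 1: parameters.} If $n=2$, let $m=2$. If $n\ge3$, H\"older's inequality allows us to decrease $p$ and increase $r$, keeping the triple admissible, until $1\le p<n$ and $1/r=1/p-1/n$. We then take $m=\max(2,\lfloor r\rfloor)$ if $r<n$, and $m=n$ otherwise.

Call $k$ \emph{essential} if $3\le k\le m$ and $\pi_{k-1}(G)\ne0$. Every essential $k$ satisfies
\begin{equation}\label{ess}
k<2p.
\end{equation}
Indeed, if $r<n$ then $k\le r<2p$. If $r\ge n$ then $k\le n\le2p$, and admissibility excludes $k=n=2p$.

We attach numbers $\lambda_T$ to the cells by induction on $k=\dim T$. For $T$ of generation $j$, let $\mu_T$ be the largest $\lambda_R$ over the cells $R\subset T$ of generation $j$ or $j+1$ with $\dim R<k$. Put $\lambda_T=0$ if $k\le1$. If $k=2$, put $\lambda_T=\int_T|F|$ for $j<N$ and $\lambda_T=9^{-N}\|F\|_\infty$ for $j=N$. If $k\ge3$ is not essential, put $\lambda_T=\mu_T$. If $k$ is essential, put
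$$\lambda_T=\Big(\sum_{T'}\mu_{T'}^{k-1}\Big)^{1/(k-1)},$$
where $T'$ runs over $T$ and all its descendants. Finally, let $\nu_T$ be the largest $\lambda_R$ over all cells $R\subset T$ of generation $j$ or $j+1$.

\smallskip
\emph{Step 2: construction of the frames.} We construct a frame $s_T$ on every cell so that, for each face $R$ and each child $T'$ of $T$,
\begin{equation}\label{coh}
[s_R^{-1}s_T]\le C\lambda_T\ \text{ on }R,\qquad [s_{T'}^{-1}s_T]\le C\nu_T\ \text{ on }T',
\end{equation}
with $C$ independent of $v$ and $N$. If $\dim T\le1$ or $T$ has generation $N$, let $s_T$ be a radial gauge. Then \eqref{coh} follows from \eqref{rules}.

Suppose that all cells of dimension less than $k$ have been treated, and let $T$ be a $k$-cell of generation less than $N$. The atlases on $\partial T$ and on the $(k-1)$-skeleton of $T^+$ have size $C\mu_T$. Also, a frame $f$ of size $\lambda$ on $\partial T$ has size $\lambda+C\mu_T$ on $\partial T^+$. To see this, note that a cell $R$ of $\partial T^+$ lies in a child $S'$ of a facet $S$ of $T$, that $\nu_S\le\mu_T$, and that
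$$s_R^{-1}f=(s_R^{-1}s_{S'})(s_{S'}^{-1}s_S)(s_S^{-1}f).$$

We first find, for every such $T$, a frame $b_T$ of size $C\lambda_T$ on $\partial T$ that is nullhomotopic if $k\le m$. If $k=2$, transport $e$ in parallel around $\partial T$, arriving at the holonomy $h$. Multiply on the right by a minimizing geodesic from $e$ to $h^{-1}$. The resulting loop has size $C\int_T|F|$, and it is nullhomotopic because $\pi_1(G)=0$.

If $k\ge3$, Lemma \ref{glue} i) gives a frame $b^0_T$ of size $C\mu_T$. When $k$ is not essential, take $b_T=b_T^0$. When $k$ is essential, extend $b^0_T$ by Lemma \ref{glue} ii) to a frame $f$ of size $C\mu_T$ on the $(k-1)$-skeleton of $T^+$. For each child $T'$ put $u_{T'}=(b^0_{T'})^{-1}f$ on $\partial T'$, where $b^0_{T'}=s_{T'}|_{\partial T'}$ in generation $N$. All these maps are continuous, $[u_{T'}]\le C(\mu_T+\mu_{T'})$, and by homotopy addition
$$\langle b^0_T\rangle=\sum_{T'}\langle f|_{\partial T'}\rangle=\sum_{T'}\big(\langle b^0_{T'}\rangle+\langle u_{T'}\rangle\big).$$
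In generation $N$ the classes $\langle b^0_{T'}\rangle$ vanish. Hence $\langle b_T^0\rangle$ is the sum of $\langle u_{T'}\rangle$ over all proper descendants of $T$. By Lemma \ref{lip} ii), it is represented by a map $w$ on $\partial T$ with $[w]\le C\lambda_T$. Take $b_T=b_T^0w^{-1}$.

Now we extend $b_T$ to a frame $s_T$ on $T$, working from generation $N-1$ back to generation $0$. The first bound in \eqref{coh} involves only $b_T$, so it is already known in every generation. Thus the atlas on $T^+$ and the frame $b_T$ on $\partial T^+$ have size $C\nu_T$. Lemma \ref{glue} iii) gives $s_T$ together with the second bound. This completes the induction.

If $\sigma\in\mathcal A$, we take instead $s_T=e$ on all cells in $\partial Q_0$, and $b_{Q_0}=e$. These choices satisfy the same bounds.

Let $g=s_{Q_0}$. If $Q_N\subset\dots\subset Q_0$ are $n$-cells of successive generations, then $g=s_{Q_N}(s_{Q_N}^{-1}s_{Q_{N-1}})\cdots(s_{Q_1}^{-1}s_{Q_0})$ on $Q_N$. By \eqref{rules} and \eqref{coh},
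\begin{equation}\label{point}
|D_\sigma g|\le C3^{-N}\|F\|_\infty+C\sum_{j<N}h_j,\qquad h_j=\rho_{j+1}^{-1}\sum_Q\nu_Q\mathbf 1_Q,
\end{equation}
where $Q$ runs over the $n$-cells of generation $j$.

If $n=2$, then $\nu_Q=\int_Q|F|$ for $j<N-1$, and $h_{N-1}\le C3^{-N}\|F\|_\infty$. Hence
$$|D_\sigma g(x)|\le C3^{-N}\|F\|_\infty+C\int_{Q_0}\frac{|F(y)|}{|x-y|}\,dy.$$
For large $N$, \eqref{goal} follows from the Young and Hardy-Littlewood-Sobolev inequalities, since $(p,r)\ne(1,2)$. From now on $n\ge3$.

\smallskip
\emph{Step 3: weights.} On a $k$-cell $T$ of generation $j$, exactly $n-k$ coordinates are constant. Each has the form $v_i+z3^{-j}$ with $z$ an integer, and its \emph{age} is the largest $a\le j$ such that $3^a$ divides $z$. At most $2\cdot3^{j-a}$ values of a coordinate have age $a$. Let $a(T)$ be the sum of the ages.

By \eqref{ess}, we can choose $t\in(p,r)$ and $0<\gamma<1/t$ such that
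$$\varepsilon_k:=2-\frac np+\gamma(n-k)-k\Big(\frac1{k-1}-\frac1t\Big)_+>0$$
for every essential $k$. Indeed, $\varepsilon_k\to2-k/\min(p,k-1)>0$ as $\gamma$ and $1/t$ tend to $1/p$. Put
$$\omega_T=3^{j(2-n/p)+\gamma a(T)},\qquad \|\lambda\|_{(k)}=\Big(\sum_{\dim T=k}(\omega_T\lambda_T)^t\Big)^{1/t}.$$

If $R\subset T$ has generation $j$ or $j+1$, then $a(R)\ge a(T)$, so $\omega_T\le C\omega_R$. Each $R$ occurs in this way for a bounded number of cells $T$. Therefore
$$\|\mu\|_{(k)}\le C\sum_{i<k}\|\lambda\|_{(i)},\qquad \|\nu\|_{(n)}\le C\sum_{i\le n}\|\lambda\|_{(i)}.$$
Let $k$ be essential. A $k$-cell $T$ has $3^{kd}$ descendants $T'$ at depth $d$, and for these $a(T')=a(T)+(n-k)d$. By H\"older's inequality at each depth,
$$\omega_T\lambda_T\le\sum_{d\ge0}3^{-\varepsilon_kd}\Big(\sum_{T'\text{ at depth }d}(\omega_{T'}\mu_{T'})^t\Big)^{1/t}.$$
A cell has at most one ancestor in each generation, so $\|\lambda\|_{(k)}\le C\|\mu\|_{(k)}$. Induction on $k$ now gives
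\begin{equation}\label{down}
\|\nu\|_{(n)}\le C\|\lambda\|_{(2)}.
\end{equation}

\smallskip
\emph{Step 4: choice of the grid.} For each $j\ge0$ and each plane $\Pi$ spanned by a $2$-cell of the grid of side $3^{-j}$, put
$$Z_{j,\Pi}=3^{\gamma p\,a(\Pi)-j(n-2)}\int_{\Pi\cap3B}|F|^p,$$
where $a(\Pi)$ is the common value of $a$ on these cells. By H\"older's inequality, the $2$-cells of generation $j<N$ in $\Pi$ satisfy $\sum(\omega_T\lambda_T)^p\le Z_{j,\Pi}$.

Choose $v$ uniformly at random in $[0,\frac12]^n$. Fix the direction of the planes, and let $\Phi(y)$ be the integral above for the plane with constant coordinates $y\in\R^{n-2}$. Then $\|\Phi\|_1=\|F\|_p^p$. Fix also the $n-2$ ages, with sum $a$. Among such planes, the expected number of pairs $(j,\Pi)$ with $Z_{j,\Pi}>z$ is at most
$$C\sum_j3^{j(n-2)-a}\,\big|\{\Phi>z\,3^{j(n-2)-\gamma pa}\}\big|\le C\,3^{(\gamma p-1)a}\,\frac{\|\Phi\|_1}{z}.$$
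Here we used that the levels form a geometric sequence of ratio $3^{n-2}\ge3$. Since $\gamma p<1$, we can sum over the ages and the directions. The expected number of all pairs with $Z_{j,\Pi}>z$ is thus at most $C\|F\|_p^p/z$.

As $t>p$, integration in $z$ gives, for every $\Theta>0$,
$$\mathbb E\sum_{j,\Pi}\min(Z_{j,\Pi}/\Theta,1)^{t/p}\le C_1\|F\|_p^p/\Theta.$$
Take $\Theta=2C_1\|F\|_p^p$ and fix $v$ for which the sum is less than $1$. Then no term is truncated, so $\sum Z_{j,\Pi}^{t/p}\le C\|F\|_p^t$. This bounds the contribution of the generations $j<N$ to $\|\lambda\|_{(2)}^t$, for every $N$.

In generation $N$ there are at most $C3^{nN-a}$ two-dimensional cells with given ages of sum $a$. Since $\gamma t<1$, this generation contributes at most $C3^{nN(1-t/p)}\|F\|_\infty^t$, which tends to $0$. By \eqref{down}, $\|\nu\|_{(n)}\le C\|F\|_p$ for all large $N$.

\smallskip
\emph{Step 5: summation over scales.} Let $c_j^t=\sum(\omega_Q\nu_Q)^t$, summed over the $n$-cells of generation $j$. For these $\omega_Q=3^{j(1-n/r)}$. Either $r<m+1$ or $m=n$, so for exponents $\beta\ge t$ near $r$ we have $\int_Q\rho_{j+1}^{-\beta}\le C3^{j(\beta-n)}$. Hence
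$$\|h_j\|_\beta\le C3^{j(n/r-n/\beta)}c_j.$$
Fix an integer $d>r$ and a small $\theta>0$. For $j_1\le\dots\le j_d$, use this bound with $n/\beta=n/r-\theta$ for $j_1$, with $n/\beta=n/r+\theta$ for $j_d$, and with $\beta=r$ for the other indices. H\"older's inequality gives
$$\int\prod_ih_{j_i}^{r/d}\le C\,3^{-(j_d-j_1)\theta r/d}\sum_ic_{j_i}^r.$$
The number of tuples that contain a given index grows only polynomially in $j_d-j_1$. Expanding $(\sum h_j)^r\le(\sum h_j^{r/d})^d$, we obtain
$$\Big\|\sum_j h_j\Big\|_r^r\le C\sum_jc_j^r\le C\|\nu\|_{(n)}^r\le C\|F\|_p^r.$$
With \eqref{point} and $N$ large, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{sharp}
Suppose that \eqref{key} holds for all $\sigma\in\mathcal A$, with the infimum over $\mathcal G^r$. Then $(G,p,r)$ is admissible.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of a coordinate square and $V$ a neighborhood of $\Gamma$. If a smooth connection $\sigma$ has nontrivial holonomy around $\Gamma$, then
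\begin{equation}\label{hol}
\inf_g\|D_\sigma g\|_{L^1(V)}>0.
\end{equation}
Otherwise, by Fubini's theorem, there are maps $g_i$ with $\int_{\Gamma'}|D_\sigma g_i|\to0$ for almost every small translate $\Gamma'$ of $\Gamma$. The holonomy of $dg_i\,g_i^{-1}$ around $\Gamma'$ is trivial, and parallel transport depends continuously on the coefficient in $L^1$. Thus $\sigma$ has trivial holonomy around $\Gamma'$, and hence around $\Gamma$.

Take $\Gamma\subset U$. By cutting off an angular form, we get a real $1$-form $\alpha$ with compact support in $U$ that is closed on a neighborhood $V'\subset U$ of $\Gamma$ and has $\int_\Gamma\alpha=1$. Let $V$ have compact closure in $V'$.

Suppose that $\g$ is not compact. Then $\Ad(G)$ is unbounded, so there are $h_i\in G$ and $Y_i\to0$ with $\Ad_{h_i}Y_i\to Y\ne0$. After scaling, $\exp Y\ne e$. Let $u_i$ be a smooth map equal to $h_i$ on $V$ and to $e$ outside a compact subset of $V'$. The connections $\sigma_i=u_i\cdot(Y_i\alpha)\in\mathcal A$ have curvature $Y_i\,d\alpha$, which tends to $0$ uniformly. On $V$ they converge uniformly to $Y\alpha$. So \eqref{key} contradicts \eqref{hol}, and $\g$ must be compact.

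Now assume $0\in U$ and take any $Y$ with $\exp Y\ne e$. Apply \eqref{key} to the pull-back of $Y\alpha$ by $x\mapsto x/\epsilon$. By \eqref{hol}, $\epsilon^{n/r-1}\le C\epsilon^{n/p-2}$ for small $\epsilon$. Hence $1/r\ge1/p-1/n$.

Finally, let $(p,r)=(n/2,n)$, and suppose that $n=2$ or $\pi_{n-1}(G)\ne0$. Let $\sigma$ be a smooth connection on $\R^n$ of the following form for $|x|\ge1$. If $n=2$, it is $Y\,d\theta/2\pi$. If $n\ge3$, it is $du\,u^{-1}$, where $u(x)=u(x/|x|)$ is smooth and not nullhomotopic on the unit sphere. We claim that
$$\int_{1<|x|<2}|D_\sigma g|^n\ge c>0$$
for all $g$ of class $W^{1,n}$ on $\{|x|<2\}$. For $n=2$ this follows from \eqref{hol}. For $n\ge3$ we may assume $g$ smooth, because $G$ is the product of a compact group and a vector group, and smooth maps into a compact manifold are dense in $W^{1,n}$ \cite{SU}. Then $u^{-1}g$ is not nullhomotopic on any sphere in the annulus, so its oscillation there is at least the injectivity radius of $G$. As $|d(u^{-1}g)|=|D_\sigma g|$, Morrey's inequality on these spheres proves the claim.

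Pull $\sigma$ back by $x\mapsto x/\epsilon$, and multiply by a fixed function in $C_c^\infty(U)$ that equals $1$ near $0$. The curvature stays bounded in $L^{n/2}$. The claim is scale invariant, and applying it on dyadic annuli shows that the left side of \eqref{key} is at least $c'|\log\epsilon|^{1/n}$. This is a contradiction.
\end{proof}

\subsection{Reduction}

The norm $\|F_\sigma\|_p$ is not differentiable at flat connections, but it has one-sided derivatives. We call $\sigma$ \emph{stationary} for a functional $S$ if
$$\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}S(\sigma+\epsilon\zeta)\ge0$$
for every smooth $\g$-valued $1$-form $\zeta$ with compact support in $U$. Where $S$ is differentiable, this is the usual condition $\delta S=0$. Let $p'$ be the exponent conjugate to $p$.

\begin{thm}\label{thm1}
There is a constant $C_0$, depending only on $G$, $U$ and $p$, with the following property. Let $L=l\circ q$ be an invariant Lagrangian, and let $\sigma$ be a smooth connection over $\bar U$ whose curvature vanishes at the points of $\partial U$. Assume one of the following:
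\begin{enumerate}
\item[a)] $G$ is arbitrary, $p=2$, and $K>e^{C_0(1+\|\sigma\|_\infty^2)}\|\delta l/\delta\sigma\|_2$;
\item[b)] $\g$ is compact, $1<p<\infty$, $p\ne n/2$, and $K>C_0\|\delta l/\delta\sigma\|_{p'}$.
\end{enumerate}
Then the following are equivalent:
\begin{itemize}
\item[1)] $\sigma=q(j^1s)$ for a solution $s$ of the Euler-Lagrange equations of $L$,
\item[2)] $\sigma$ is flat and solves the Euler-Poincar\'e equations,
\item[3)] $\sigma$ is stationary for
$$\int_Ul(\sigma)\,dx+K\|F_\sigma\|_p.$$
\end{itemize}
\end{thm}

\begin{proof}
The equivalence 1) $\Leftrightarrow$ 2) is the theorem of \cite{CRS,CGR}. On the convex set $\bar U$ the flat connections are those of the form $dg\,g^{-1}$, and the variation $\exp(\epsilon\eta)g$ induces $\delta\sigma=d_\sigma\eta$, which gives \eqref{EP}.

We have $F_{\sigma+\epsilon\zeta}=F_\sigma+\epsilon\,d_\sigma\zeta+O(\epsilon^2)$. So for flat $\sigma$, condition 3) reads
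\begin{equation}\label{flat}
\Big|\int_U\mathcal X\cdot\zeta\Big|\le K\|d_\sigma\zeta\|_p\qquad\forall\zeta.
\end{equation}

For 2) $\Rightarrow$ 3), write $\sigma=dg\,g^{-1}$ with $g=e$ at some point, and $\zeta=\Ad_g\xi$. Then $d_\sigma\zeta=\Ad_gd\xi$. Proposition \ref{prop1}, applied to the vector group $\g$ with $r=p$, gives $\phi\in W_0^{1,p}(U,\g)$ with $\|\xi-d\phi\|_p\le C\|d\xi\|_p$. By \eqref{EP} and density, $\int\mathcal X\cdot\Ad_gd\phi=0$. Therefore
$$\Big|\int_U\mathcal X\cdot\zeta\Big|\le C\|\Ad_g\|_\infty\|\Ad_g^{-1}\|_\infty\|\mathcal X\|_{p'}\|d_\sigma\zeta\|_p.$$
The norms of $\Ad_g^{\pm1}$ are at most $e^{C\|\sigma\|_\infty}$ by Gronwall's inequality, and they equal $1$ in case b). This proves \eqref{flat}.

For 3) $\Rightarrow$ 2), it suffices to show that $F=0$, since then \eqref{flat} with $\zeta=d_\sigma\eta$ gives \eqref{EP}. Suppose that $F\not\equiv0$. The functional is then differentiable at $\sigma$, and by density
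\begin{equation}\label{euler}
\int_U\mathcal X\cdot\zeta+K\|F\|_p^{1-p}\int_U|F|^{p-2}F\cdot d_\sigma\zeta=0\qquad\forall\zeta\in W_0^{1,p}.
\end{equation}
The boundary hypothesis gives $F\in W_0^{1,p}$. Place the origin in $U$.

In case b) we use the dilation argument of Yang-Mills theory (see \cite{Pr}). Take $\zeta_j=\sum_ix_iF_{ij}$. By the Bianchi identity, $d_\sigma\zeta=2F+\sum_ix_i\nabla_iF$. Since the inner product is invariant, an integration by parts shows that the second integral in \eqref{euler} equals $(2-n/p)\|F\|_p^p$. Hence $K|2-n/p|\le C\|\mathcal X\|_{p'}$, contrary to the choice of $K$.

In case a), equation \eqref{euler} and the Bianchi identity give
\begin{equation}\label{dirac}
|(d+d^*)F|\le C_2\|\sigma\|_\infty|F|+K^{-1}\|F\|_2|\mathcal X|.
\end{equation}
We use the standard Carleman estimate
$$\sqrt\tau\,\|e^\varphi F\|_2\le\|e^\varphi(d+d^*)F\|_2,\qquad\varphi=\tau x_1^2/2,\quad\tau>0.$$
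To verify it, write $d+d^*=\sum c_i\partial_i$, where the matrices $c_i$ are skew, orthogonal and anticommuting. With $w=e^\varphi F$,
$$c_1^{-1}e^\varphi(d+d^*)F=\partial_1w+Hw,\qquad H=\sum_{i\ge2}c_1^{-1}c_i\partial_i-\tau x_1.$$
The operator $H$ is symmetric and $[H,\partial_1]=\tau$. Thus $\|\partial_1w+Hw\|_2^2\ge\tau\|w\|_2^2$, first for compactly supported $w$ and then on $W_0^{1,2}$.

Take $\sqrt\tau=1+C_2\|\sigma\|_\infty$ and insert \eqref{dirac}. We obtain
$$\|F\|_2\le\|e^\varphi F\|_2\le K^{-1}e^{C\tau}\|\mathcal X\|_2\|F\|_2,$$
again contrary to the choice of $K$.
\end{proof}

\begin{rem}
Some boundary condition is needed. For $G=\R$ and $l=0$, the connection $x_1\,dx_2$ is stationary for every $K$ and is not flat.
\end{rem}

We do not claim that a) and b) are optimal for stationary points. For minimizers, the optimal hypotheses can be found.

\begin{defn}
An invariant Lagrangian $L=l\circ q$ is \emph{$r$-normalized} if $l\ge0$ and $l^{1/r}$ is $1$-Lipschitz on each fiber of $\mathcal C(P)$ over $\bar U$. We then put
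$$E(\sigma)=\Big(\int_Ul(\sigma)\,dx\Big)^{1/r},\qquad E_0=\inf_{s\in\mathcal G^r}\Big(\int_UL(j^1s)\,dx\Big)^{1/r}.$$
\end{defn}

Any $l$ with the usual bounds $l\ge c|\sigma|^r-c'$ and $|\delta l/\delta\sigma|\le c'(1+|\sigma|)^{r-1}$, where $c>0$, becomes $r$-normalized after adding a constant and multiplying by a positive constant.

Minimizers need not be smooth. For compact $\g$ we therefore enlarge $\mathcal A$ to
$$\mathcal A^r=\{h\cdot\sigma:\ h\in\mathcal G^r,\ \sigma\in\mathcal A\},\qquad F_{h\cdot\sigma}:=\Ad_hF_\sigma.$$
This class contains $q(j^1s)$ for every $s\in\mathcal G^r$. The curvature is well defined: if $u\cdot\sigma=\sigma'$ with $\sigma,\sigma'$ smooth, then $du\,u^{-1}=\sigma'-\Ad_u\sigma$, so $u$ is Lipschitz and then smooth.

\begin{thm}\label{thm2}
Let $1\le p\le\infty$ and $1\le r<\infty$. The following are equivalent:
\begin{itemize}
\item[1)] $(G,p,r)$ is admissible,
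\item[2)] there is $K>0$ such that $E(\sigma)+K\|F_\sigma\|_p\ge E_0$ for every $r$-normalized Lagrangian and every $\sigma\in\mathcal A$,
\item[3)] $\g$ is compact, and there is $K>0$ such that, for every $r$-normalized Lagrangian, the functional
$$E(\sigma)+K\|F_\sigma\|_p,\qquad\sigma\in\mathcal A^r,$$
has infimum $E_0$, and its minimizers are exactly the connections $q(j^1s)$ with $s$ a minimizer of $\int_UL(j^1s)\,dx$ in $\mathcal G^r$.
\end{itemize}
In this case any $K>\kappa$ may be used, with $\kappa$ as in Proposition \ref{prop1}. In particular, $K$ does not depend on the boundary values $s_0$.
\end{thm}

\begin{proof}
For 1) $\Rightarrow$ 3), note that by \eqref{rules} the first estimate of Proposition \ref{prop1} holds on all of $\mathcal A^r$. By Minkowski's inequality, $E$ is $1$-Lipschitz on $L^r$. Hence
$$E(\sigma)+K\|F_\sigma\|_p\ge E_0+(K-\kappa)\|F_\sigma\|_p.$$
The penalty vanishes at every $q(j^1s)$, so the infimum is $E_0$ and every minimizer is flat. A flat element of $\mathcal A$ is $du\,u^{-1}$ with $u$ constant on the connected set $\R^n\setminus U$, and we may take this constant to be $e$. Thus the flat elements of $\mathcal A^r$ are exactly the connections $q(j^1s)$ with $s\in\mathcal G^r$, and 3) follows.

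The implication 3) $\Rightarrow$ 2) holds because $\mathcal A\subset\mathcal A^r$.

For 2) $\Rightarrow$ 1), fix $\sigma_1\in\mathcal A$ and take $l(\sigma)=(\epsilon^2+|\sigma-\sigma_1|^2)^{r/2}$, which is $r$-normalized. Evaluating 2) at $\sigma_1$ and letting $\epsilon\to0$ gives \eqref{key} with constant $K$. Now apply Lemma \ref{sharp}.
\end{proof}

\subsection{Reconstruction}

The reconstruction theorem of \cite{CRS} applies to the solutions of the Euler-Poincar\'e equations that are exactly flat. Proposition \ref{prop1} also produces a section from a curved solution, with an error controlled by the curvature.

\begin{thm}\label{thm3}
Let $(G,p,r)$ be admissible, and suppose that the fiber derivatives of $l$ of order $k=1,2$ are bounded by $\Lambda(1+|\sigma|)^{r-k}$. Let $\sigma$ be a smooth solution of the Euler-Poincar\'e equations on a cube $3B$, and put $\beta=\|F_\sigma\|_{L^p(3B)}$. Then there is a section $s$ of class $W^{1,r}$ over $B$ such that $\|q(j^1s)-\sigma\|_{L^r(B)}\le C\beta$ and
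$$\Big|\delta\int_BL(j^1s)\,dx\Big|\le C\Lambda\,\beta\,\big(1+\|\sigma\|_{L^r(B)}+\beta\big)^{r-1}\|\eta\|_{C^1}$$
for every variation $\exp(\epsilon\eta)g$ of $s$ with $\eta$ smooth and compactly supported in the interior of $B$.
\end{thm}

\begin{proof}
Take $s$ from Proposition \ref{prop1}. Its first variation is $\int_B\Psi(q(j^1s))\,dx$, where
$$\Psi(\xi)=\frac{\delta l}{\delta\sigma}(\xi)\cdot(d\eta-[\xi,\eta]).$$
By \eqref{EP}, $\int_B\Psi(\sigma)\,dx=0$. The fiber derivative of $\Psi$ is at most $C\Lambda(1+|\xi|)^{r-1}\|\eta\|_{C^1}$, so the mean value theorem and H\"older's inequality give the estimate.
\end{proof}

\section{Examples}

\subsection{Classical mechanics.}
When $n=1$ there is no curvature, and free variations give $\delta l/\delta\sigma=0$. For the rigid body this allows only the state of rest. The principles above therefore have no analogue in mechanics, and the assumption $n\ge2$ is essential.

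\subsection{Harmonic maps.}
Let $G$ be compact, with a right-invariant metric $h$ that need not be bi-invariant. The reduced Lagrangian for harmonic maps $U\to(G,h)$ is $l(\sigma)=|\sigma|_h^2$. Consider
\begin{equation}\label{harm}
\Big(\int_U|\sigma|_h^2\,dx\Big)^{1/2}+K\|F_\sigma\|_p.
\end{equation}
Let $p\ge2n/(n+2)$, with $p>1$ if $n=2$. By Theorem \ref{thm2}, there is a $K$, the same for all smooth boundary data $s_0$, for which the minimizers of \eqref{harm} are the forms $dg\,g^{-1}$ with $g$ an energy minimizing map.

If $2\le p<\infty$ and $p\ne n/2$, a single $K$ also serves for all stationary points. Indeed, let $E$ be the first term of \eqref{harm}. A connection $\sigma\ne0$ is stationary for \eqref{harm} exactly when it is stationary for the functional of Theorem \ref{thm1} with constant $2E(\sigma)K$. Since $\|\delta l/\delta\sigma\|_{p'}$ is at most a fixed multiple of $E(\sigma)$, case b) applies for large $K$. So the smooth stationary points of \eqref{harm} whose curvature vanishes on $\partial U$ are exactly the forms $dg\,g^{-1}$ with $g$ harmonic.

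For the conformally invariant Lagrangian $l=|\sigma|_h^n$, the penalty with the same invariance is $\|F_\sigma\|_{n/2}$. Here the range of Theorem \ref{thm2} depends on the topology of the group. For $n=3$ it covers every compact group, since $\pi_2(G)=0$. For $n=4$ the only compact groups it covers are the tori. For $n=5$ it covers $SU(3)$ but not $SU(2)$, because $\pi_4(SU(3))=0$ and $\pi_4(SU(2))=\mathbb Z/2$.

\begin{thebibliography}{99}

\bibitem{BCA} M.\,A. Berbel, L. Colombo and \'A. Rodr\'iguez Abella, \emph{Covariant Euler-Poincar\'e reduction for field theories on centered semidirect products}, arXiv:2610.04628.

\bibitem{B} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

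\bibitem{CGR} M. Castrill\'on L\'opez, P.\,L. Garc\'ia P\'erez and T.\,S. Ratiu, \emph{Euler-Poincar\'e reduction on principal bundles}, Lett. Math. Phys. \textbf{58} (2001), 167--180.

\bibitem{CGRo} M. Castrill\'on L\'opez, P.\,L. Garc\'ia and C. Rodrigo, \emph{Euler-Poincar\'e reduction in principal fibre bundles and the problem of Lagrange}, Differential Geom. Appl. \textbf{25} (2007), 585--593.

\bibitem{CR} M. Castrill\'on L\'opez and T.\,S. Ratiu, \emph{Reduction in principal bundles: covariant Lagrange-Poincar\'e equations}, Comm. Math. Phys. \textbf{236} (2003), 223--250.

\bibitem{CRS} M. Castrill\'on L\'opez, T.\,S. Ratiu and S. Shkoller, \emph{Reduction in principal fiber bundles: covariant Euler-Poincar\'e equations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2155--2164.

\bibitem{CA} M. Castrill\'on L\'opez and \'A. Rodr\'iguez Abella, \emph{Higher-order Euler-Poincar\'e field equations}, arXiv:2311.18462.

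\bibitem{CDMW} G.\,R. Chambers, D. Dotterrer, F. Manin and S. Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

\bibitem{CVS} S. Chanillo and J. Van Schaftingen, \emph{Estimates of the amplitude of holonomies by the curvature of a connection on a bundle}, arXiv:1905.01869.

\bibitem{Cl} F.\,H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem{EGHR} D.\,C.\,P. Ellis, F. Gay-Balmaz, D.\,D. Holm and T.\,S. Ratiu, \emph{Lagrange-Poincar\'e field equations}, J. Geom. Phys. \textbf{61} (2011), 2120--2146.

\bibitem{GB} F. Gay-Balmaz, \emph{Clebsch variational principles in field theories and singular solutions of covariant EPDiff equations}, arXiv:1209.0109.

\bibitem{PR} M. Petrache and T. Rivi\`ere, \emph{Global gauges and global extensions in optimal spaces}, Anal. PDE \textbf{7} (2014), 1851--1899.

\bibitem{Pr} P. Price, \emph{A monotonicity formula for Yang-Mills fields}, Manuscripta Math. \textbf{43} (1983), 131--166.

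\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{U} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\end{thebibliography}

\end{document}
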